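# Exact asymptotic density distribution of one-dimensional disordered systems at arbitrary scattering strength

Claude

*Autonomous unpublished manuscript*

## Abstract

A wave-packet launched in a one-dimensional disordered medium freezes at long times into a stationary average profile. For weak scatterers and for thick wires this profile is the Gogolin distribution. It has been observed with the kicked rotor, where simulations identify its parameter with the decay length $\xi$ of the eigenstates.

We compute the profile exactly for wires made of randomly placed isotropic scatterers of arbitrary strength, with any number of channels and in all three Wigner–Dyson classes. It is fixed by one function, which characterizes a single scatterer. The Gogolin distribution is the narrowest member of the resulting family: for instance, the variance is always at least $8\zeta(3)\xi^2$. We give a necessary and sufficient condition for convergence to it, and show that no member of the family is a pure exponential. For a kicked rotor with internal states we obtain a closed lattice version of Gogolin's formula, which remains exact when $\xi$ is of the order of one site.

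## I. Introduction

Interference between multiply scattered waves stops transport in a one-dimensional random medium [1]. The average density of an initially narrow wave-packet therefore approaches a stationary profile. For weak scatterers, Gogolin [2] found it to be

$$
\Pi_G(x)=\frac{\pi^2}{\xi}\int_0^\infty dk\,\frac{k\sinh 2\pi k}{\cosh^4\pi k}\left(k^2+\tfrac14\right)^2e^{-(k^2+1/4)|x|/\xi},\tag{1}
$$

with variance $8\zeta(3)\xi^2$. The same function describes multichannel wires in the regime of the supersymmetric sigma model [3], which is also the field theory of the quantum kicked rotor [4].

Hainaut *et al.* [5] tested Eq. (1) in that system. In their simulations, $\xi$ agrees within a few percent with the mean decay length of the Floquet eigenstates. They also found that the logarithm of the eigenstate density has a variance-to-mean ratio $R\simeq2$. Their experiment distinguishes Eq. (1) from a pure exponential.

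Equation (1) is a limiting form, and less is known away from the limit. Strong impurities in a single channel were studied by extensions of Berezinskii's technique [6], and we claim no priority for the decay rate or the lowest moments in that case. Heavy-tailed disorder is known to give $R>2$ [7,8]. For multichannel wires, more recent exact results concern the return probability in the sigma model [9] and the Lyapunov spectrum for white noise [10]. We are not aware of a solution for the complete profile at arbitrary scattering strength.

In this paper we give such a solution for wires with isotropic scatterers, with no expansion in the disorder or in the number of channels. It yields sharp bounds, and it determines exactly when Eq. (1) holds with $\xi$ equal to the eigenstate decay length. Our starting point extends to many channels two ideas developed for a single one: the Brownian description of eigenstates at weak disorder [11], and their representation by a forward and a backward process [12].

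Section II defines the model and gives the law of its eigenstates. The asymptotic distribution is obtained in Sec. III and compared with Eq. (1) in Sec. IV. Section V treats a Floquet system, and Sec. VI concludes. The longer derivations are in the appendices.

## II. Statistical properties of the eigenstates

We consider a wire with $N$ channels. The wave function $\Phi(x)$ has $2N$ components in $\mathbb K=\mathbb R,\mathbb C,\mathbb H$ for the orthogonal, unitary and symplectic classes, $\beta=1,2,4$. A Kramers doublet counts as one state. Point scatterers cut the wire into links, on which

$$
J\,\partial_x\Phi=\omega\Phi,\qquad J=\begin{pmatrix}0&-1_N\\1_N&0\end{pmatrix}.\tag{2}
$$

This describes right and left movers of unit velocity. The density $\rho=|\Phi|^2$ is constant on each link.

Across a scatterer, $\Phi$ is multiplied by

$$
M=O\,\mathrm{diag}(e^{d_1},\dots,e^{d_N},e^{-d_1},\dots,e^{-d_N})\,O'.\tag{3}
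$$

Here $O$ and $O'$ are independent and Haar distributed in the group $\mathcal K$ of unitary matrices over $\mathbb K$ that commute with $J$. This is the usual isotropy assumption [13]. For $N=1$ it means that the scattering phases are uniform. The transmission probabilities $T_i=1/\cosh^2d_i$ may have any joint law with $0<\sum_i\langle\ln(1/T_i)\rangle<\infty$.

The scatterers are independent and identically distributed. Until Sec. V, their positions are Poisson points of density $n$. The wire is closed at $x=\pm L$ by independent random mirrors. A mirror requires $\Phi$ to lie in a uniformly distributed Lagrangian subspace, that is, in the image of $\mathbb K^N\oplus0$ under a Haar element of $\mathcal K$.

As in the random kicked rotor, all energies are statistically equivalent. Launch a particle at the origin, in a random channel and with energy in a window $\Delta$. In terms of the normalized eigenstates, its time-averaged density is

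$$
\Pi(x)=\lim_{L\to\infty}\frac{\pi}{N|\Delta|}\Big\langle\sum_{\omega\in\Delta}\rho_\omega(0)\,\rho_\omega(x)\Big\rangle.\tag{4}
$$

Eigenstates are thus sampled with the weight $\pi\rho_\omega(0)/N|\Delta|$. We prove in App. A that this defines a probability law, under which

$$
S_x=\ln[\rho_\omega(x)/\rho_\omega(0)]
$$

is *exactly a random walk* on each side of the origin. Moving outwards, it makes an independent step at each scatterer, distributed as

$$
X=\ln|Mu|^2.\tag{5}
$$

Here $u$ is a uniform unit vector in $M^{-1}\Lambda$, and $\Lambda$ is a uniform Lagrangian subspace independent of $M$. For any function $G$, the step satisfies

$$
\langle e^XG(X)\rangle=\langle G(-X)\rangle.\tag{6}
$$

Equivalently, its law becomes even after multiplication by $e^{X/2}$.

For $N=1$, Eq. (5) gives $e^{-X}=\cosh2d+\sinh2d\cos\phi$ with $\phi$ uniform. Then $\langle e^{qX}\rangle=\langle P_{-q}(2/T-1)\rangle$, where $P$ is the Legendre function.

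The eigenstate decay length and the ratio studied in Ref. [5] are

$$
\frac1\xi=-\frac{\langle S_x\rangle}{|x|}=-n\langle X\rangle,\qquad R=\frac{\mathrm{var}\,S_x}{|\langle S_x\rangle|}=\frac{\langle X^2\rangle}{|\langle X\rangle|}.\tag{7}
$$

From now on $\xi$ always has this meaning. It is positive and finite, because $|X|\le2\max_i|d_i|$, $\langle e^X\rangle=1$ and $X\not\equiv0$. Monotone convergence in $L$ now turns Eq. (4) into

$$
\Pi(x)=\Big\langle\frac{e^{S_x}}{Z}\Big\rangle,\qquad Z=\int_{-\infty}^\infty e^{S_{x'}}dx'.\tag{8}
$$

For $0\le\mathrm{Re}\,q\le1$, the average over Poisson positions gives

$$
\langle e^{qS_x}\rangle=e^{-\mathcal E(q)|x|},\qquad\mathcal E(q)=n\left(1-\langle e^{qX}\rangle\right)=\mathcal E(1-q).\tag{9}
$$

The disorder, the number of channels and the symmetry class will enter only through the real even function

$$
E(k)=\mathcal E(\tfrac12+ik)=n\Big\langle e^{X/2}\big(\cosh\tfrac X2-\cos kX\big)\Big\rangle\ \ge\ E(0)>0.\tag{10}
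$$

## III. Exact asymptotic distribution

We state the result first. For functions of an auxiliary variable $y\in\mathbb R$, let $(f,g)$ be the $L^2$ scalar product and $\hat f(k)=\int e^{iky}f(y)\,dy$. Define

$$
F(y)=\frac1{1+e^{-y}},\qquad h(y)=\frac1{2\cosh(y/2)},\qquad v=\sqrt{2F}\,h.
$$

Then $F'=h^2$, $\hat h=\pi/\cosh\pi k$ and $(v,v)=1$. Let $E^{-1}$ be the operator that multiplies $\hat f(k)$ by $1/E(k)$. The asymptotic distribution is

$$
\boxed{\ \Pi(x)=\tfrac12\big(v,\ \mathcal L^{-1}e^{-|x|/\mathcal L}\,v\big),\qquad\mathcal L=F^{1/2}E^{-1}F^{1/2}.\ }\tag{11}
$$

The operator $\mathcal L$ is positive and bounded by $1/E(0)$. The profile is therefore a mixture of exponentials.

The Laplace transform $\tilde\Pi(p)=\int e^{-p|x|}\Pi(x)\,dx$, $p>0$, reduces to quadratures. With $a(k)=1+p/E(k)$,

$$
\tilde\Pi(p)=2\int_{-\infty}^\infty\frac{dy}{1+e^{-y}}\left[\int_0^\infty dk\,\frac{\cos\big(ky-\vartheta(k)\big)}{\sqrt{a(k)}\,\cosh\pi k}\right]^2,\tag{12}
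$$

where

$$
\vartheta(k)=\mathrm{p.v.}\int_0^\infty dk'\,\frac{\sinh(2\pi k)\,\ln a(k')}{\cosh2\pi k-\cosh2\pi k'}.
$$

We derive Eq. (11) here and Eq. (12) in App. B. The derivation uses only that $S$ has independent stationary increments with $\mathcal E(q)=\mathcal E(1-q)$. It therefore also covers the Brownian case $\mathcal E(q)=q(1-q)/\xi$.

Let $I$ and $I'$ be the independent contributions to $Z$ from $x>0$ and $x<0$. Their ratio has a universal law, which follows from a mass-transport argument of the kind used in Palm calculus [14]. By the symmetry of $\mathcal E$, the weight $e^{S_x}$ reverses the sign of the increments between $0$ and $x$. Under this weight, $S_{x+\cdot}-S_x$ thus has the law of $S$. Setting $m(x)=Z^{-1}\int_{-\infty}^xe^{S}$, we get

$$
\langle G(m(0))\rangle=\int dx\Big\langle\frac{e^{S_x}}ZG(m(0))\Big\rangle=\int dx\Big\langle\frac{e^{S_{-x}}}ZG(m(-x))\Big\rangle=\int_0^1G(m)\,dm.
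$$

Hence $I'/Z$ is uniform on $[0,1]$, and $Y=\ln(I/I')$ has density $h^2$. The moments $\mu(q)=\langle I^q\rangle$ are then finite for $|\mathrm{Re}\,q|<1$ and obey

$$
\mu(q)\,\mu(-q)=\frac{\pi q}{\sin\pi q}.\tag{13}
$$

Next we adapt the standard moment recursion for exponential functionals [15]. Let

$$
I_p(x)=\int_x^\infty e^{S_{x'}-px'}dx',\qquad\mu_p(q)=\langle I_p(0)\,I^{q-1}\rangle,
$$

and take $q=\frac12+ik$. We differentiate $I_p(x)I_0(x)^{q-1}$, integrate over $x>0$, and average using the independence of the increments beyond $x$. This gives

$$
[E(k)+p]\,\mu_p(q)=\mu(q-1)+(q-1)\,\mu_p(q-1).\tag{14}
$$

All averages converge absolutely, because $I_p\le I_0$ and $\mu(\pm\frac12)<\infty$. At $p=0$, Eq. (14) reads $E\mu(q)=q\mu(q-1)$. Changing the sign of $k$ gives $E\mu(1-q)=(1-q)\mu(-q)$.

Now multiply Eq. (14) by $\mu(-q)/E$, and use these two relations together with Eq. (13). The unknown function $\mu$ drops out, and $A(q)=\mu_p(q)\mu(-q)$ satisfies

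$$
\Big[1+\frac p{E(k)}\Big]A(\tfrac12+ik)+A(-\tfrac12+ik)=\frac\pi{\cosh\pi k}.\tag{15}
$$

By definition, $A(q)=\langle e^{qY}I_p(0)/I\rangle=\int e^{qy}\varrho(y)\,dy$ for some function $0\le\varrho\le h^2$. Put $f=e^{y/2}\varrho$. Both $f$ and $e^{-y}f$ are square integrable, and Eq. (15) is the Fourier transform of

$$
(F^{-1}+pE^{-1})f=h.
$$

On the other hand, Eq. (8) gives $\tilde\Pi=2\langle I_p(0)/Z\rangle=2\int\varrho F\,dy=2(h,f)$. Therefore

$$
\tilde\Pi(p)=2\big(h,(F^{-1}+pE^{-1})^{-1}h\big)=\big(v,(1+p\mathcal L)^{-1}v\big).\tag{16}
$$

Inverting the Laplace transform proves Eq. (11).

The peak and the first moments take a simple form in terms of the probability density $w(k)=\pi/(2\cosh^2\pi k)$ on the real line:

$$
\Pi(0)=\int w\,E\,dk,\qquad\langle|x|\rangle=2\int w\,\frac{k^2+\frac14}{E}\,dk,\tag{17}
$$

$$
\langle x^2\rangle=2\int w\,\frac{k^2+\frac14}{E^2}\,dk+\iint\frac{k-k'}{\sinh\pi(k-k')}\,\frac{\sqrt{w(k)w(k')}}{E(k)E(k')}\,dk\,dk'.\tag{18}
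$$

The peak follows from $p\tilde\Pi(p)\to2(h,Eh)$ as $p\to\infty$. The moments follow from $\langle|x|^j\rangle=j!\,(v,\mathcal L^jv)$. To evaluate them one uses $\widehat{Fh}=(\frac12+ik)\hat h$ and the kernel of $F$ in $k$ space, which is $\frac12\delta(k-k')+\mathrm{p.v.}\,i/[2\sinh\pi(k-k')]$.

We show in App. B that the wings decay as

$$
\lim_{|x|\to\infty}\frac{\ln\Pi(x)}{|x|}=-E(0)\equiv-\frac1{4\xi_t},\tag{19}
$$

which defines the tail length $\xi_t$. We also show there that $E(k)=(k^2+\frac14)/\xi$ gives exactly Eq. (1).

Finally, $\Pi$ depends continuously on $E$. If $E$ converges pointwise to a limit with $E(0)>0$, then $\mathcal L$ stays bounded and converges strongly. By Eq. (11), $\Pi$ converges at each $x\ne0$, hence in $L^1$, and so do all its moments.

## IV. Comparison with the Gogolin distribution

We insert in Eq. (10) the elementary inequalities

$$
1-\cos kX\le4k^2\big(\cosh\tfrac X2-1\big),\qquad\cosh\tfrac X2-1\le\tfrac X4\sinh\tfrac X2.
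$$

Since $1/\xi=n\langle e^{X/2}X\sinh\frac X2\rangle$ by Eq. (6), they give

$$
E(k)\le\frac{k^2+\frac14}{\xi_t},\qquad\xi_t\ge\xi.\tag{20}
$$

All kernels in Eqs. (17) and (18) are positive. Moreover, $(1+p\mathcal L)^{-1}$ decreases when the operator $\mathcal L$ increases. Every wire therefore satisfies

$$
\Pi(0)\le\frac1{3\xi},\qquad\langle|x|\rangle\ge2\xi,\qquad\langle x^2\rangle\ge8\zeta(3)\xi^2,\qquad\tilde\Pi(p)\le\tilde\Pi_G(p)\quad(p>0).\tag{21}
$$

In each of these senses, *the Gogolin distribution is the narrowest profile compatible with a given eigenstate decay length*.

The same bounds hold with $\xi_t$ in place of $\xi$. At any finite density of scatterers, the first inequality in Eq. (20) is strict for $k\neq0$, so that $3\xi_t\Pi(0)<1$. The profile then differs from Eq. (1) for every choice of its parameter.

We can now say when Eq. (1) is reached. Along any sequence of wires, in which $N$, $\beta$, $n$ and the law of the $T_i$ may all vary,

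$$
\int|\Pi-\Pi_G|\,dx\to0\quad\Longleftrightarrow\quad\xi_t/\xi\to1.\tag{22}
$$

Here $\Pi_G$ is taken with the length $\xi$ of Eq. (7). The factor of four between the typical and the average decay rates thus fixes the entire profile.

To prove Eq. (22), we choose units such that $\xi=1$ and introduce the normalized average $\overline G=n\langle e^{X/2}X\sinh(X/2)\,G(X)\rangle$. By Eq. (6),

$$
\mathcal E(q)=\overline{\left[\frac{\cosh\frac X2-\cosh\big((q-\frac12)X\big)}{X\sinh\frac X2}\right]},\qquad\frac1{\xi_t}=\overline{\frac4X\tanh\frac X4},\qquad R=\overline{X\coth\frac X2}.\tag{23}
$$

If $\xi_t\to1$, the second formula forces this average to concentrate at $X=0$. The bracket in the first formula is bounded and continuous, and equals $q(1-q)$ at $X=0$. Hence $E(k)\to k^2+\frac14$, and $\Pi\to\Pi_G$ by continuity.

Conversely, suppose that $\Pi\to\Pi_G$. Since $\Pi$ decreases with $|x|$, we have $\liminf\Pi(0)\ge\Pi_G(0)=\frac13$. The bound $\Pi(0)\le1/(3\xi_t)$ then forces $\xi_t\to1$, which completes the proof.

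The criterion is met for any $N$ when the $d_i$ tend to zero uniformly, so the bounds (21) are sharp. Applying Jensen's inequality to Eq. (23), and using that $t\coth t$ increases with $|t|$, we also obtain

$$
1\le\xi_t/\xi\le R/2.\tag{24}
$$

For these wires, the two numerical observations of Ref. [5] are therefore linked. The condition $R\to2$ alone implies both the Gogolin shape and the equality of the two lengths.

The departure from a pure exponential holds for every disorder. The Cauchy–Schwarz inequality applied to Eq. (17) gives

$$
2\,\Pi(0)\langle|x|\rangle\ge4\Big(\int w\sqrt{k^2+\tfrac14}\,dk\Big)^2>\frac54,\tag{25}
$$

whereas the left side equals $1$ for an exponential. For the last step, use $\sqrt{k^2+1/4}\ge\frac12+k^2/(1+k^2)$. The moments $\int wk^2=1/12$ and $\int wk^4=7/240$ then give $\int wk^2/(1+k^2)\ge5/81$, again by Cauchy–Schwarz.

We illustrate the family with two single-channel examples. For opaque barriers, $T\to0$, one has $E=n$, and Eq. (11) becomes

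$$
\Pi(x)=n\int_0^1e^{-n|x|/F}dF.
$$

This agrees with the elementary result $n^2\int_{|x|}^\infty(1-|x|/l)\,e^{-nl}dl$ for a particle that fills the link on which it starts.

As a second example, let scatterers with $T=1/(1+b^2)$ occur with density proportional to $b^{-1-\alpha}db$, where $0<\alpha<2$. A cutoff at small $b$ can be removed by continuity. The Mellin transform of $P_{-q}(1+2b^2)={}_2F_1(q,1-q;1;-b^2)$ gives

$$
E(k)=\frac{\cosh(\pi k)\,\big|\Gamma(\frac{1+\alpha}2+ik)\big|^2}{\pi\xi\,\Gamma(\frac\alpha2)\,\Gamma(1+\frac\alpha2)},\tag{26}
$$

which corresponds to the generalized Lyapunov exponent found by Texier [8]. For each $\alpha$, Eq. (12) yields a profile whose shape is independent of $\xi$ and differs from Eq. (1). A large localization length is thus not sufficient for the Gogolin form. For Cauchy tails, $\alpha=1$, one has $E=2k\coth(\pi k)/\pi\xi$, and

$$
\xi_t=\frac{\pi^2}8\xi,\qquad\Pi(0)=\frac1{4\xi},\qquad\langle|x|\rangle=\Big(\frac12+\frac74\zeta(3)\Big)\xi.
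$$

## V. Asymptotic distribution of a Floquet system

We now place the scatterers at unit spacing and label the links by $\ell\in\mathbb Z$. In one unit of time each wave meets exactly one scatterer. The evolution operator is

$$
\hat U=e^{i\hat\varphi P_+}\,C(\hat\ell)\,e^{-i\hat\varphi P_-},\tag{27}
$$

where $e^{i\hat\varphi}|\ell\rangle=|\ell+1\rangle$ and $P_\pm$ project on right and left movers. The matrix $C(\ell)$ contains the transmission and reflection amplitudes between links $\ell$ and $\ell+1$.

Equation (27) is a random kicked rotor with internal states. The kick depends on the internal state, and random matrices replace the random kinetic phases. Such models are also known as scattering zippers [16]. The result of App. A holds for any positions of the scatterers, so Eq. (8) applies with a sum in place of the integral.

Take the scattering matrices from Dyson's circular ensemble of index $\beta$. We show in App. C that the eigenstates then decay on the length

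$$
\xi=\beta N/2,\tag{28}
$$

and that, for every $N$ and every $\ell\in\mathbb Z$,

$$
\boxed{\ \Pi(\ell)=\pi^2\xi\int_0^\infty dk\,\frac{k\sinh2\pi k}{\cosh^4\pi k}\,(1-\lambda)^2\lambda^{|\ell|-1},\qquad\lambda=\frac{|\Gamma(\xi+\frac12+ik)|^2}{\Gamma(\xi)\Gamma(\xi+1)}.\ }\tag{29}
$$

The profile depends on $\xi$ alone. Breaking time-reversal symmetry is therefore exactly equivalent to doubling $N$.

By Stirling's series, $\ln\lambda=-(k^2+\frac14)/\xi+O(\xi^{-3})$. At fixed $k$ and $\ell/\xi$, the integrand thus reduces to that of Eq. (1), with relative corrections of order $\xi^{-2}$. Even for $\xi=1$ the peak is $\pi^2/3-3\simeq0.29$, to be compared with $1/3$.

For other scattering matrices, consider a sequence with $\xi\to\infty$ and $4\xi E(0)\to1$, where Eqs. (7) and (10) are used with $n=1$. By Eq. (23), $\xi\mathcal E(q)\to q(1-q)$, so the rescaled walk converges to the Brownian case [17].

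Distant sites do not contribute to $Z$ in this limit. Indeed, Doob's inequality for the martingale $e^{S_\ell}$ gives $\langle\sup_{\ell\ge0}e^{S_\ell/2}\rangle\le2$. Applied to successive blocks of length $\xi$, it yields

$$
\Big\langle\Big(\xi^{-1}\sum_{\ell>r\xi}e^{S_\ell}\Big)^{1/2}\Big\rangle=O\big(e^{-r\xi E(0)}\big).
$$

Hence $\ell/\xi$ converges in law to the Gogolin distribution of unit parameter.

## VI. Conclusion

We have obtained the asymptotic density of a localized wave-packet for isotropic scatterers of any strength, any number of channels and all three Wigner–Dyson classes. The Gogolin distribution is the extreme member of a family of profiles. It is reached, with the eigenstate decay length as its parameter, precisely when the wings decay four times more slowly than a typical eigenstate. The inequality $3\xi_t\Pi(0)\le1$ involves only the profile and could be tested on measured distributions.

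Our proofs rely on isotropy. For the rotor with a sinusoidal kick, the connection to isotropic wires still rests on the sigma model [4,18], and we have not proved it. The profile at finite times involves two energies and is not covered by our random-walk representation.

## Appendix A: Law of the eigenstates

Fix the positions of the scatterers and label the links by $j$. For a functional $G$ of the density, let

$$
\mathbb P_j[G]=\frac\pi{N|\Delta|}\Big\langle\sum_{\omega\in\Delta}\rho_\omega(j)\,G(\rho_\omega)\Big\rangle.
$$

We first show that $\mathbb P_j$ is a probability law, under which the ratios $\rho(i)/\rho(j)$ for $i<j$ are independent of those for $i>j$.

We use spectral averaging [19]. Add a constant potential $\tau/l$ on link $j$, where $l$ is its length. This multiplies the propagator of the link by $e^{J\tau}\in\mathcal K$, which can be absorbed in the next scatterer or mirror. The joint law of the eigenvalues and densities is therefore independent of $\tau$.

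By the Hellmann–Feynman theorem, $d\omega/d\tau=\rho_\omega(j)>0$. Averaging over $\tau\in[0,\pi)$ and changing variables gives

$$
\mathbb P_j[G]=\frac1{N|\Delta|}\int_\Delta d\omega\,\Big\langle\sum_\tau G(\rho)\Big\rangle,\tag{A1}
$$

where the sum runs over the values of $\tau$ for which $\omega$ is an eigenvalue. The average does not depend on $\omega$, because the free propagators can also be absorbed.

Consider, at $\tau=0$, the solutions that obey the left or the right boundary condition. Their values at the right end of link $j$ form independent uniform Lagrangian subspaces $\Lambda_-$ and $\Lambda_+$. The eigenvalue condition is $e^{J\tau}\Lambda_-\cap\Lambda_+\ne0$.

Rotate by an element of $\mathcal K$ so that $\Lambda_-=\{(c,0)\}$. Almost surely $\Lambda_+=\{(c,Hc)\}$, with $H$ Hermitian and of simple spectrum. The condition says that $\tan\tau$ is an eigenvalue of $H$. The sum in Eq. (A1) thus has exactly $N$ nondegenerate terms, and $\mathbb P_j$ is normalized.

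Choose orthonormal frames $\mathsf f_\pm$ uniformly in $\Lambda_\pm$. For a unit vector $c\in\mathbb K^N$, let $\rho_\pm^c$ be the density, on the corresponding side, of the solution with value $\mathsf f_\pm c$. Since the frames are uniform, the law of $\rho_\pm^c$ does not depend on $c$.

Multiplying the nearest left scatterer or mirror by a fixed $O\in\mathcal K$ preserves the ensemble. It sends $\mathsf f_-$ to $O\mathsf f_-$ and leaves every $\rho_-^c$ unchanged. The group $\mathcal K$ is transitive on Lagrangian frames, because $(\mathsf f,J\mathsf f)\in\mathcal K$. Hence $\mathsf f_-$ is independent of the family $\{\rho_-^c\}$. The same holds on the right, and the two sides are independent of each other.

Each term of Eq. (A1) is built from a pair $\rho_-^{c_-},\rho_+^{c_+}$, where $c_\pm$ depend only on the two frames. Conditionally on the frames, this pair has a fixed product law. This proves the independence.

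Now let $X_i=\ln[\rho(i)/\rho(i-1)]$. The construction above shows that $X_{j+1}$ has the law (5) under $\mathbb P_j$. For $j\ge0$, the definition of $\mathbb P_j$ gives

$$
d\mathbb P_0=e^{-X_1-\dots-X_j}\,d\mathbb P_j.
$$

This factor involves only the steps to the left of link $j$. Under $\mathbb P_0$, the step $X_{j+1}$ therefore still has the law (5) and is still independent of all $X_i$ with $i\le j$.

The left half of the wire is treated in the same way, since $M^{-1}=J^{-1}M^\dagger J$ has the same law as $M$. Finally, $d\mathbb P_1=e^{X_1}d\mathbb P_0$, and $-X_1$ has the law (5) under $\mathbb P_1$. This is Eq. (6).

## Appendix B: Properties of the exact distribution

*Quadratures.* We factorize the coefficient of Eq. (15) in the Wiener–Hopf manner. In the strip $|\mathrm{Re}\,q|<\frac12$, define

$$
g(q)=\int_0^\infty dk'\,\frac{\sin(2\pi q)\,\ln a(k')}{\cos2\pi q+\cosh2\pi k'}.
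$$

The function $\ln a$ is smooth, even and bounded. The real part of $g$ is the Poisson integral of the boundary data $\pm\frac12\ln a$, so it is bounded. The boundary values of $g$ are

$$
g(\pm\tfrac12+ik)=\pm\tfrac12\ln a(k)+i\vartheta(k).
$$

Since $e^g$ is bounded and analytic, $A_1=e^gA$ belongs, like $A$, to the Hardy space $H^2$ of the strip. By the Paley–Wiener theorem, its two boundary values are the Fourier transforms of $f_1$ and $e^{-y}f_1$ for some function $f_1$.

Multiplying Eq. (15) by $a^{-1/2}e^{i\vartheta}$ gives

$$
A_1(\tfrac12+ik)+A_1(-\tfrac12+ik)=a^{-1/2}e^{i\vartheta}\hat h\equiv\hat B,
$$

so that $f_1=FB$. Since $\hat f=a^{-1/2}e^{-i\vartheta}\hat f_1$, Parseval's identity gives $\tilde\Pi=2(h,f)=2(B,FB)$. This is Eq. (12).

*Wings.* Equation (11) implies $\Pi(x)\le\Pi(0)e^{-E(0)|x|}$. For the lower bound, take $x>0$ and write

$$
\Pi(x)=e^{-E(0)x}\langle e^{S_x/2}/Z\rangle_*,
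$$

where the star denotes the law reweighted by $e^{S_x/2+E(0)x}$. Under this law, $S$ is symmetric on $[0,x]$ and has finite variance. Its maximum $S_{\max}$ on this interval therefore has a mean of order $\sqrt x$ at most.

We also have $Z\le e^{S_{\max}}(x+I'+I'')$, where $I''$ is a copy of $I$. Jensen's inequality then gives $\ln\Pi(x)\ge-E(0)x-O(\sqrt x)$, which proves Eq. (19).

*Brownian case.* This is the known Liouville calculation [3,11], which we recall to fix the constants. Take $\mathcal E(q)=q(1-q)$, so that the process $ze^{S_x}$ has generator $z^2\partial_z^2$. Insert $1/Z=\int_0^\infty e^{-zZ}dz$ in Eq. (8). The Feynman–Kac formula gives

$$
\Pi(x)=\int_0^\infty\frac{dz}{z^2}\;zW\;e^{-|x|(z-z^2\partial_z^2)}\;zW,\qquad W=\langle e^{-zI}\rangle=2\sqrt z\,K_1(2\sqrt z).
$$

The eigenfunctions $\sqrt zK_{2ik}(2\sqrt z)$ have eigenvalues $k^2+\frac14$ and Kontorovich–Lebedev weight $4\pi^{-2}k\sinh(2\pi k)\,dk$. Their overlap with $zW$ is

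$$
\int_0^\infty t\,K_1(t)K_{2ik}(t)\,dt=\frac{\pi^2(k^2+\frac14)}{2\cosh^2\pi k}.
$$

The spectral expansion is then Eq. (1) with $\xi=1$.

## Appendix C: Circular scattering matrices

By App. A, the step law can be computed with one scatterer between two links of equal length. Fold this system at the scatterer. It becomes a single link with $2N$ channels, closed at one end by a uniform mirror and at the other by the direct sum of the two original mirrors.

Unitary rotations within this direct sum preserve the ensemble, so each eigenvector is uniformly oriented in it. The fraction of its weight on the left link thus has the law $\mathrm{Beta}(\theta,\theta)$, with $\theta=\beta N/2$. Weighting by this fraction gives $\mathrm{Beta}(\theta+1,\theta)$. Hence

$$
\langle e^{sX}\rangle=\lambda_\theta(s),\qquad\lambda_t(s)=\frac{\Gamma(t+s)\,\Gamma(t+1-s)}{\Gamma(t)\,\Gamma(t+1)}.\tag{C1}
$$

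Differentiating at $s=0$ gives $-\langle X\rangle=1/\theta$, which is Eq. (28). Sums of products of such variables are a classical solvable case [20].

Define

$$
(\mathcal TG)(z)=\big\langle e^{-ze^X}G(ze^X)\big\rangle,\qquad W(z)=\Big\langle\exp\Big(-z\sum_{\ell\ge1}e^{S_\ell}\Big)\Big\rangle.
$$

Writing $1/Z$ as an integral over $z$ gives

$$
\Pi(\ell)=\big[zW,\ \mathcal T^{|\ell|}zW\big],\qquad[G_1,G_2]=\int_0^\infty\frac{dz}{z^2}\,e^{-z}G_1G_2.\tag{C2}
$$

By Eq. (6), $\mathcal T$ is symmetric for this scalar product.

Let $\chi_s=z^sU(\theta+s,2s,z)$, where $U$ is Tricomi's function. We need the Mellin transforms [21]

$$
\int_0^\infty z^{t-1}\chi_s\,dz=\frac{\Gamma(t+s)\Gamma(t+1-s)\Gamma(\theta-t)}{\Gamma(\theta+s)\Gamma(\theta+1-s)},\qquad\int_0^\infty z^{t-1}e^{-z}\chi_s\,dz=\frac{\Gamma(t+s)\Gamma(t+1-s)}{\Gamma(\theta+1+t)}.\tag{C3}
$$

The average over $X$ multiplies the second transform by $\lambda_\theta(-t)$. Comparing with the first, we find $\mathcal T\chi_s=\lambda_\theta(s)\chi_s$. In particular, $\chi_1$ is a bounded fixed point with $\chi_1(0)=1/\Gamma(\theta+1)$. Iterating $\mathcal T$ on it gives $W=\Gamma(\theta+1)\chi_1$.

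Now take $s=\frac12+ik$ with $k>0$, so that $\lambda_\theta(s)=\lambda$. The Plancherel theorem for the index Whittaker transform [22] states that

$$
[G_1,G_2]=\frac1{\pi^2}\int_0^\infty dk\;k\sinh(2\pi k)\,|\Gamma(\theta+s)|^2\,[G_1,\chi_s]\,[\chi_s,G_2].\tag{C4}
$$

It remains to compute one overlap. The Mellin–Parseval formula and Eq. (C3) give, on the line $\mathrm{Re}\,t=-\frac14$,

$$
[zW,\chi_s]=\frac1{\Gamma(\theta)\lambda}\int\frac{dt}{2\pi i}\,\frac{\Gamma(t+s)\Gamma(t+1-s)\Gamma(-t)\Gamma(1-t)}{\theta-t}.
$$

By the reflection formula for the Gamma function, the numerator equals

$$
\frac{\pi^2}{\cosh^2\pi k}\left[\Big(\frac1{\lambda_{-t}(s)}-1\Big)-\big(\lambda_t(s)-1\big)\right].
$$

The first term is analytic and $O(1/t)$ to the left of the contour, so it does not contribute. The second has the same properties to the right, and contributes only through the pole at $t=\theta$. Therefore

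$$
[zW,\chi_s]=\frac{\pi^2(1-\lambda)}{\Gamma(\theta)\,\lambda\cosh^2\pi k}.
$$

Substituting this in Eqs. (C2) and (C4), with $|\Gamma(\theta+s)|^2=\theta\,\Gamma(\theta)^2\lambda$, gives Eq. (29).
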